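\documentclass{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\Vu}{\widehat V_{\mathrm{u}}}
\newcommand{\Thetah}{\widehat\Theta}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dW}{d_{\mathrm W}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemmaL}{Lemma}
\renewcommand{\thelemmaL}{\Alph{lemmaL}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A short proof of uniform Gaussian inference\\
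for $U$-statistics of exchangeable arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Minh (2026) proved that a $U$-statistic of a row-column exchangeable array, studentized by the unbiased variance estimator, is uniformly asymptotically Gaussian whatever its order of degeneracy, provided that its graph projections have bounded kurtosis and a contraction measure $\Upsilon_N$ tends to zero. We give a short proof of this theorem under the same assumptions. It rests on one variance inequality for quadratic forms in the Hoeffding components indexed by sets of rows and columns. The variance estimator is such a form, and so are the quantities that control the error in Stein's method. The proof needs no de Jong theorem, no fourth cumulant and no classification of quadruples of graphs. It also gives a rate of normal approximation, and it sharpens the bound on the relative mean squared error of the variance estimator to the order $\min(m,n)^{-1}+\Upsilon_N^{1/2}$ for an $m\times n$ array. An example attains this order.
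\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(Y_{ij})_{i,j\ge1}$ be a random array, and let $h$ be a function of $p\times q$ matrices that is unchanged when the rows or the columns are permuted. The associated $U$-statistic is
\[
U_N=\binom mp^{-1}\binom nq^{-1}\sum_WH_W,\qquad H_W:=h(Y_W),
\]
where $W$ runs over all choices of $p$ among the first $m$ rows and $q$ among the first $n$ columns. We consider arrays that are row-column exchangeable (RCE) and dissociated. Thus, permuting rows or columns preserves the law, and blocks with no row and no column in common are independent.

The order of $\var(U_N)$ depends on which Hoeffding projections of $h$ vanish, and it can change abruptly near a null hypothesis. The main theorem of \citet[Thm.~1]{leminh2026} gives conditions under which Gaussian tests and confidence intervals remain valid uniformly through such changes.

Its proof, in Section~S2 of that paper, uses thirteen supporting lemmas. Each graph projection is decomposed further over the individual latent variables. Products of four of the resulting terms are then classified by their shared vertices and connected components, in order to bound fourth cumulants and the error of the variance estimator. Finally, the terms are regrouped by order, and a multivariate version of the theorem of \citet{dejong1990}, due to \citet{dobler2017}, is applied along subsequences. We show that it is enough to study products of two terms, indexed by sets of rows and columns.

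\subsection{Contributions}

\paragraph{Main result: A proof from one inequality.}
We prove the whole of this theorem (Thm.~\ref{thm:main}) from a bound on the variance of quadratic forms whose weight lies on pairs of overlapping sets (Prop.~\ref{prop:key}). One application of the bound gives the ratio-consistency of the variance estimator, and two more give the Gaussian limit. Connectedness is used once, in a lemma about two graphs (Lem.~\ref{lem:pair}). Beyond the latent-variable representation that defines the setting, the only result we quote is the textbook form of Stein's lemma (Lem.~\ref{lem:stein}). The necessity results that \citet{leminh2026} derives under a compactness assumption are separate statements, which we do not revisit.

\paragraph{Sharper bounds.}
The same argument replaces the term $\Upsilon_N^{1/4}$ in the original error bound by $\Upsilon_N^{1/2}$, which is the best possible power (Ex.~\ref{ex:sharp}). It also bounds the distance from the studentized statistic to the normal law at each sample size, so uniformity needs no separate argument.

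\subsection{Relation to earlier work}

The decomposition indexed by graphs is due to \citet{janson1991}. For RCE arrays, it was developed by \citet{leminh2024}, and its coarser version indexed by vertex sets by \citet{leminh2025}. From \citet{leminh2026}, we take the statement, the measure $\Upsilon_N$, and the observation that the variance estimator is close to a sum over overlapping pairs. The second part of Lemma~\ref{lem:pair} is a two-graph counterpart of the matching of connected components carried out there for four graphs. We know of no other proof of the theorem.

The closest method is that of \citet{dobler2019} for symmetric $U$-statistics of i.i.d.\ observations, extended in \citet{dobler2023}. These papers combine Stein's method with the Hoeffding decomposition of a product \citep[Thm.~2.6]{dobler2017}, whose terms are bounded by contractions or by fourth moments. The proof of Proposition~\ref{prop:key} follows this idea. Our integration by parts is that of the Malliavin--Stein method on product spaces \citep{decreusefond2019,duerinckx2021,dobler2024}; see \citet{chatterjee2008} and \citet{privault2022} for related bounds. We apply these tools to whole rows and columns, although a row and a column share a cell variable. We also allow arbitrary coefficients in the quadratic form, so that one inequality covers both the statistic and its variance estimator.

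Stein's method has been applied to centered subgraph counts by \citet{kaur2021}, and to generalized $U$-statistics with connected principal support graphs by \citet{zhang2022}. Contraction conditions for degenerate $U$-statistics appear in \citet{hall1984}, and \citet{chiang2023} used one in a martingale proof for the two-way mean.

\subsection{Outline}
Section~\ref{sec:framework} recalls the definitions. Section~\ref{sec:results} states the theorem and the inequality behind it. Both are proved in the supplementary material, which follows the references.

\subsection{Notation and convention}
We write $\|\cdot\|_k$ for the $L^k$ norm, $(x)_k=x(x-1)\cdots(x-k+1)$, and $\triangle$ for the symmetric difference of sets. With $\Phi$ the distribution function of $\Nor(0,1)$, the Kolmogorov and Wasserstein distances from the law of $Z$ to $\Nor(0,1)$ are
\[
\dK(Z)=\sup_x|\P(Z\le x)-\Phi(x)|,\qquad
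\dW(Z)=\sup_{g\ 1\text{-Lipschitz}}\Big|\E[g(Z)]-\int g\dd\Phi\Big|.
\]
The letter $C$ stands for constants determined by $p$, $q$ and the constant $C_{\mathrm{M4}}$ of Section~\ref{sec:main}. Different occurrences may have different values.

\section{Framework and preliminaries}\label{sec:framework}

\subsection{Arrays with drifting laws}

A dissociated RCE array can be represented as $Y_{ij}=\phi(\xi_i,\eta_j,\zeta_{ij})$, where the latent variables $\xi_i,\eta_j,\zeta_{ij}$ are independent and uniform on $[0,1]$ \citep{aldous1981,hoover1979,kallenberg2005}. We assume that $H_W$ is square-integrable, and put
\[
\theta_N=\E[U_N],\qquad \sigma_N^2=\var(U_N),\qquad Z_N=(U_N-\theta_N)/\sigma_N.
\]
Here $N=m+n$, and limits are taken as $L_N:=\min(m,n)\to\infty$. The condition $m/N\to\rho\in(0,1)$ of \citet{leminh2026} is not needed. All our bounds hold for each law and each size, so laws and classes of laws may depend on $N$.

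\subsection{Graph projections and vertex components}\label{sec:graphs}

\paragraph{Graphs.}
We regard the $m$ rows and $n$ columns as the vertex set $V$ of the complete bipartite graph $K_{m,n}$, and each subarray $W$ as a subset of $V$. For a subgraph $\Lambda$, which may have isolated vertices, let $\X(\Lambda)$ collect the variables $\xi_i,\eta_j$ of its vertices and the variables $\zeta_{ij}$ of its edges. Define
\[
\M_\Lambda=\{f\in L^2(\X(\Lambda)):\ \E[f\mid\X(F)]=0\text{ for every subgraph }F\subsetneq\Lambda\}.
\]
For the empty graph, this is the space of constants.

Isomorphisms of graphs are required to send rows to rows and columns to columns. Let $\Gamma$ be a set of representatives of the nonempty subgraphs of $K_{p,q}$ up to isomorphism. For $G\in\Gamma$ with $r$ rows and $c$ columns, let $q_G$ be the orthogonal projection of $h((Y_{ij})_{i\le p,\,j\le q})$ on $\M_G$. Set
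\[
p_G=(p)_r(q)_c\,q_G,\qquad
w_G=\frac1{|\mathrm{Aut}(G)|\,(m)_r(n)_c},\qquad
D_N=\sigma_N^{-2}\sum_{G\ \disc}w_G\|p_G\|_2^2,
\]
where the last sum is over the $G\in\Gamma$ with at least two connected components. Thus, $D_N$ is the share of the variance carried by disconnected graphs.

\paragraph{Vertex components.}
For $A\subseteq V$, let $K_A$ be the complete bipartite graph on $A$, and let $\F_A$ be the $\sigma$-field generated by $\X(K_A)$. Let $\Pi_A$ be the sum of the orthogonal projections on the spaces $\M_\Lambda$ for which $\Lambda$ has vertex set exactly $A$. The \emph{vertex components} of the standardized statistic are
\[
X_A:=\Pi_AZ_N.
\]
From now on, $A$ and $A'$ range over the nonempty subsets of $V$ with at most $p$ rows and at most $q$ columns, whereas $R$, $S$ and $T$ denote arbitrary subsets of $V$. Section~\ref{sec:S-decomp} checks that $Z_N=\sum_AX_A$, with orthogonal terms.

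\subsection{The variance estimator}

Let $m\ge2p$ and $n\ge2q$, and let $\Thetah(0,0)$ be the mean of $H_WH_{W'}$ over the ordered pairs with $W\cap W'=\varnothing$. The two factors in each product are independent, so
\[
\Vu:=U_N^2-\Thetah(0,0)
\]
has expectation $\sigma_N^2$. With $\Vu^+=\max(\Vu,0)$, the studentized statistic is $\widehat Z_N=(U_N-\theta_N)/(\Vu^+)^{1/2}$ if $\Vu>0$, and $\widehat Z_N=0$ otherwise.

\section{Uniform Gaussian inference}\label{sec:results}

\subsection{Uniform inference with rates}\label{sec:main}

\paragraph{The contraction condition.}
Let $G$ be disconnected, and let $B$ be a nonempty proper subset of its connected components. Write $p_G=p_G(x,z)$, where $x$ holds the variables of the components in $B$ and $z$ holds the others. Following \citet{leminh2026}, put
\[
(p_G\otimes_Bp_G)(z,z')=\int p_G(x,z)\,p_G(x,z')\dd x,\qquad
\Upsilon_N=\sigma_N^{-4}\sum_{G\ \disc}w_G^2\sum_B\|p_G\otimes_Bp_G\|_2^2.
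\]
Our bounds are expressed in terms of
\[
\delta_N:=L_N^{-1/2}+\Upsilon_N^{1/4}.
\]

\paragraph{Main theorem.}
The moment assumption on a class of laws $\Pcal$ is the following.
\begin{description}
\item[(M4)] $\E[p_G^4]\le C_{\mathrm{M4}}(\E[p_G^2])^2$ for every $G\in\Gamma$ and every law in $\Pcal$.
\end{description}

\begin{theorem}\label{thm:main}
Suppose that $m\ge2p$ and $n\ge2q$, that (M4) holds on $\Pcal$, and that $\sigma_N>0$ under each law in $\Pcal$. Then, under each of these laws,
\begin{gather}
\E\bigg[\bigg(\frac{\Vu}{\sigma_N^2}-1\bigg)^2\bigg]\le C\big(L_N^{-1}+\Upsilon_N^{1/2}\big),\label{eq:mse}\\
\dW(Z_N)\le C\delta_N,\qquad \dK(Z_N)+\dK(\widehat Z_N)\le C\delta_N^{1/2}.\label{eq:normal}
\end{gather}
In particular:
\begin{enumerate}[(a)]
\item the left-hand side of \eqref{eq:mse} is at most $C\big(L_N^{-1}+L_N^{-1/2}D_N^{1/2}+\Upsilon_N^{1/4}\big)$;
\item if $\Upsilon_N\to0$, then $Z_N\dto\Nor(0,1)$, $\widehat Z_N\dto\Nor(0,1)$, and $\Vu/\sigma_N^2\to1$ in $L^2$ and in probability. The three limits are uniform over $\Pcal$ whenever $\sup_{\Pcal}\Upsilon_N\to0$.
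\end{enumerate}
\end{theorem}

Assertions (a) and (b) form Theorem~1 of \citet{leminh2026}. The proof is in Section~\ref{sec:S-main}. The next example, a rescaling of the product model of \citet{menzel2021}, shows that neither term in \eqref{eq:mse} can be improved in general.

\begin{example}\label{ex:sharp}
Take $p=q=1$, $h(y)=y$, $m=n\ge2$ and $Y_{ij}=\alpha_i(1+t\sqrt n\,\beta_j)$, where $0\le t\le1$ and the $\alpha_i,\beta_j$ are independent standard normal variables. Then (M4) holds with $C_{\mathrm{M4}}=9$, and we have $n\sigma_N^2=1+t^2$ and $\Upsilon_N=2t^4/(1+t^2)^2$. If $s^2$ denotes the unbiased sample variance of the $\alpha_i$, then
\[
\E[n\Vu\mid\alpha]=t^2n\bar\alpha^2+s^2,\qquad
\E[n\Vu\mid\beta]=(1+t\sqrt n\,\bar\beta)^2.
\]
These variables have variances $2t^4+2/(n-1)$ and $4t^2+2t^4$. Since $\alpha$ and $\beta$ are independent, $\var(n\Vu)$ is at least the sum of the two. Hence,
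\[
\E\bigg[\bigg(\frac{\Vu}{\sigma_N^2}-1\bigg)^2\bigg]
\ge\frac{2}{(n-1)(1+t^2)^2}+\frac{4t^2}{1+t^2}
\ge\frac12L_N^{-1}+\Upsilon_N^{1/2}.
\]
\end{example}

\subsection{Quadratic forms over overlapping sets}\label{sec:key}

The theorem follows from the next inequality, proved in Section~\ref{sec:S-key}.

\begin{proposition}\label{prop:key}
Under the assumptions of Theorem~\ref{thm:main}, let $a(A,A')$ be real numbers with $|a(A,A')|\le1$ for all pairs, and $|a(A,A')|\le L_N^{-1/2}$ when $A\cap A'=\varnothing$. Then
\[
\var\Big(\sum_{A,A'}a(A,A')X_AX_{A'}\Big)\le C\delta_N^2.
\]
\end{proposition}

The ratio $\Vu/\sigma_N^2$ is a quadratic form of this kind, with coefficients $1$ on overlapping pairs and $O(L_N^{-1})$ on disjoint pairs. In Stein's method, the main term has coefficients $|A\cap A'|/|A|$. The remainder is controlled by the forms with coefficients $\sum_{v\in A\cap A'}\epsilon_v$, where the $\epsilon_v$ are signs.

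\begin{thebibliography}{99}\small

\bibitem[Aldous(1981)]{aldous1981}
Aldous, D.~J. (1981). Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.}, 11:581--598.

\bibitem[Chatterjee(2008)]{chatterjee2008}
Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.}, 36:1584--1610.

\bibitem[Chiang and Sasaki(2023)]{chiang2023}
Chiang, H.~D. and Sasaki, Y. (2023). On using the two-way cluster-robust standard errors. arXiv:2301.13775.

\bibitem[de~Jong(1990)]{dejong1990}
de~Jong, P. (1990). A central limit theorem for generalized multilinear forms. \emph{J. Multivariate Anal.}, 34:275--289.

\bibitem[Decreusefond and Halconruy(2019)]{decreusefond2019}
Decreusefond, L. and Halconruy, H. (2019). Malliavin and Dirichlet structures for independent random variables. \emph{Stochastic Process. Appl.}, 129:2611--2653.

\bibitem[D\"obler(2023)]{dobler2023}
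D\"obler, C. (2023). Normal approximation via non-linear exchangeable pairs. \emph{ALEA}, 20. arXiv:2008.02272.

\bibitem[D\"obler(2024)]{dobler2024}
D\"obler, C. (2024). New bounds for normal approximation on product spaces with applications to monochromatic edges, random sums and an infinite de Jong CLT. arXiv:2403.14334.

\bibitem[D\"obler and Peccati(2017)]{dobler2017}
D\"obler, C. and Peccati, G. (2017). Quantitative de Jong theorems in any dimension. \emph{Electron. J. Probab.}, 22. arXiv:1603.00804.

\bibitem[D\"obler and Peccati(2019)]{dobler2019}
D\"obler, C. and Peccati, G. (2019). Quantitative CLTs for symmetric $U$-statistics using contractions. \emph{Electron. J. Probab.}, 24. arXiv:1802.00394.

\bibitem[Duerinckx(2021)]{duerinckx2021}
Duerinckx, M. (2021). On the size of chaos via Glauber calculus in the classical mean-field dynamics. \emph{Comm. Math. Phys.}, 382:613--653.

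\bibitem[Hall(1984)]{hall1984}
Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{J. Multivariate Anal.}, 14:1--16.

\bibitem[Hoover(1979)]{hoover1979}
Hoover, D.~N. (1979). Relations on probability spaces and arrays of random variables. Preprint, Institute for Advanced Study, Princeton.

\bibitem[Janson and Nowicki(1991)]{janson1991}
Janson, S. and Nowicki, K. (1991). The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields}, 90:341--375.

\bibitem[Kallenberg(2005)]{kallenberg2005}
Kallenberg, O. (2005). \emph{Probabilistic Symmetries and Invariance Principles}. Springer.

\bibitem[Kaur and R\"ollin(2021)]{kaur2021}
Kaur, G. and R\"ollin, A. (2021). Higher-order fluctuations in dense random graph models. \emph{Electron. J. Probab.}, 26. arXiv:2006.15805.

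\bibitem[Le~Minh(2024)]{leminh2024}
Le~Minh, T. (2024). Characterization of the asymptotic behavior of $U$-statistics on row-column exchangeable matrices. arXiv:2401.07876.

\bibitem[Le~Minh(2026)]{leminh2026}
Le~Minh, T. (2026). Uniform inference for $U$-statistics of exchangeable arrays under degeneracy. arXiv:2611.11388.

\bibitem[Le~Minh et~al.(2025)]{leminh2025}
Le~Minh, T., Donnet, S., Massol, F. and Robin, S. (2025). Hoeffding-type decomposition for $U$-statistics on bipartite networks. arXiv:2308.14518.

\bibitem[Menzel(2021)]{menzel2021}
Menzel, K. (2021). Bootstrap with cluster-dependence in two or more dimensions. \emph{Econometrica}, 89:2143--2188.

\bibitem[Privault and Serafin(2022)]{privault2022}
Privault, N. and Serafin, G. (2022). Berry--Esseen bounds for functionals of independent random variables. \emph{Electron. J. Probab.}, 27. arXiv:2010.04387.

\bibitem[Ross(2011)]{ross2011}
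Ross, N. (2011). Fundamentals of Stein's method. \emph{Probab. Surv.}, 8:210--293.

\bibitem[Zhang(2022)]{zhang2022}
Zhang, Z.-S. (2022). Berry--Esseen bounds for generalized $U$-statistics. \emph{Electron. J. Probab.}, 27. arXiv:2104.03479.

\end{thebibliography}

\clearpage
\section*{Supplementary material}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

The assumptions of Theorem~\ref{thm:main} are in force throughout. Section~\ref{sec:S-proj} turns them into two bounds on the vertex components. Section~\ref{sec:S-uniform} derives Proposition~\ref{prop:key} and Theorem~\ref{thm:main} from these bounds.

\section{Projections}\label{sec:S-proj}

\subsection{Preliminaries on the decomposition}\label{sec:S-decomp}

The facts in this subsection are known \citep{janson1991,leminh2024}. We include their proofs to keep the argument self-contained.

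Let $f\in\M_\Lambda$. Since the latent variables are independent, $\E[f\mid\X(F)]=\E[f\mid\X(F\cap\Lambda)]$ for every graph $F$. Hence,
\begin{equation}\label{eq:kill}
\E[f\mid\X(F)]=0\qquad\text{unless }\Lambda\subseteq F.
\end{equation}
In particular, the spaces $\M_\Lambda$ are pairwise orthogonal. By definition, $\M_F$ is the orthogonal complement in $L^2(\X(F))$ of the spaces $L^2(\X(F'))$, $F'\subsetneq F$. Induction on $F$ therefore gives $L^2(\X(F))=\bigoplus_{\Lambda\subseteq F}\M_\Lambda$. Taking $F=K_S$, we obtain, for every square-integrable $Q$, the orthogonal sum
\begin{equation}\label{eq:vertex}
\E[Q\mid\F_S]=\sum_{T\subseteq S}\Pi_TQ,\qquad \Pi_\varnothing Q=\E[Q].
\end{equation}

Now, let $\Lambda$ be a copy of $G\in\Gamma$ whose vertex set $A$ has $r$ rows and $c$ columns. The projection of $H_W$ on $\M_\Lambda$ is zero unless $A\subseteq W$. If $A\subseteq W$, the symmetry of $h$ shows that it is $q_G(\Lambda)$, the function $q_G$ evaluated at the variables of $\Lambda$. The proportion of subarrays containing $A$ and the number of copies of $G$ are, respectively,
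\[
c_A=\frac{(p)_r(q)_c}{(m)_r(n)_c},\qquad M_G=\frac{(m)_r(n)_c}{|\mathrm{Aut}(G)|}.
\]
Thus, the projection of $Z_N$ on $\M_\Lambda$ is
\begin{equation}\label{eq:f}
f_\Lambda=\frac{c_A\,q_G(\Lambda)}{\sigma_N}=\Big(\frac{w_G}{M_G}\Big)^{1/2}\frac{p_G(\Lambda)}{\sigma_N}.
\end{equation}
The component $X_A$ is the sum of the $f_\Lambda$ over the at most $2^{pq}$ graphs with vertex set $A$, and
\begin{equation}\label{eq:expand}
\frac{H_W-\theta_N}{\sigma_N}=\sum_{A\subseteq W}\frac{X_A}{c_A},\qquad
Z_N=\sum_AX_A,\qquad
1=\sum_A\|X_A\|_2^2=\sum_{G\in\Gamma}\frac{w_G\|p_G\|_2^2}{\sigma_N^2}.
\end{equation}

\subsection{Two bounds on the vertex components}

For a set $T\subseteq V$ with $r$ rows and $c$ columns, define the weight $\pi_T=m^{-r}n^{-c}$. These weights multiply over disjoint unions, and $\pi_T\le L_N^{-1}$ when $T\ne\varnothing$. Moreover,
\begin{equation}\label{eq:weights}
\sum_{T\subseteq V}\pi_T=(1+1/m)^m(1+1/n)^n\le e^2.
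\end{equation}

\begin{lemma}\label{lem:pair}
\begin{enumerate}[(i)]
\item For every $A$, $\|X_A\|_4\le C\pi_A^{1/2}$.
\item If $A\ne A'$ and $A\cap A'\ne\varnothing$, then
$\big\|\E[X_AX_{A'}\mid\F_{A\triangle A'}]\big\|_2\le C\Upsilon_N^{1/4}(\pi_A\pi_{A'})^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
It suffices to prove the bounds with $f_\Lambda,f_{\Lambda'}$ in place of $X_A,X_{A'}$, where $\Lambda,\Lambda'$ have vertex sets $A,A'$.

\textbf{Proof of (i).} In the notation of \eqref{eq:f}, we have $M_G\ge\binom mr\binom nc\ge(m/p)^r(n/q)^c$, so $M_G^{-1}\le C\pi_A$. By \eqref{eq:f}, \eqref{eq:expand} and the definition of $\Upsilon_N$,
\begin{equation}\label{eq:sizes}
\|f_\Lambda\|_2^2\le C\pi_A,\qquad \|f_\Lambda\otimes_Bf_\Lambda\|_2\le C\Upsilon_N^{1/2}\pi_A,
\end{equation}
where $B$ is any nonempty proper subset of the connected components of $\Lambda$. The first bound and (M4) give (i).

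\textbf{Proof of (ii).} Put $S=A\cap A'$. Suppose that $\Lambda$ has an edge joining $S$ to $A\setminus S$. This edge lies neither in $\Lambda'$ nor in $K_{A\triangle A'}$. Conditioning first on $\X(\Lambda'\cup K_{A\triangle A'})$ and using \eqref{eq:kill}, we get $\E[f_\Lambda f_{\Lambda'}\mid\F_{A\triangle A'}]=0$. The same holds if $\Lambda'$ has an edge joining $S$ to $A'\setminus S$.

In the remaining case, $f_\Lambda=f(x,z)$ and $f_{\Lambda'}=g(y,z)$, where $x=\X(K_{A\setminus S})$, $y=\X(K_{A'\setminus S})$ and $z=\X(K_S)$. Conditioning on $\F_{A\triangle A'}$ fixes $x,y$ and integrates out $z$. Since $A\ne A'$, we may assume that $A\setminus S\ne\varnothing$. The connected components of $\Lambda$ inside $A\setminus S$ then form a nonempty proper subset $B$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align*}
\iint\Big(\int f(x,z)g(y,z)\dd z\Big)^2\dd x\dd y
&=\iint(f_\Lambda\otimes_Bf_\Lambda)(z,z')\Big(\int g(y,z)g(y,z')\dd y\Big)\dd z\dd z'\\
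&\le\|f_\Lambda\otimes_Bf_\Lambda\|_2\,\|f_{\Lambda'}\|_2^2.
\end{align*}
By \eqref{eq:sizes}, this is at most $C\Upsilon_N^{1/2}\pi_A\pi_{A'}$.
\end{proof}

\section{Uniform inference}\label{sec:S-uniform}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sec:S-key}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $Q$ be the quadratic form. By \eqref{eq:vertex}, $\var(Q)=\sum_{T\ne\varnothing}\|\Pi_TQ\|_2^2$. In view of \eqref{eq:weights}, it suffices to show that
\begin{equation}\label{eq:goal}
\|\Pi_TQ\|_2\le C\delta_N\pi_T^{1/2}\qquad\text{for every }T\ne\varnothing.
\end{equation}

\textbf{(i)} We first show that $\Pi_T(X_AX_{A'})=0$ unless
\begin{equation}\label{eq:support}
A\triangle A'\subseteq T\subseteq A\cup A'.
\end{equation}
The second inclusion is necessary because $X_AX_{A'}$ is $\F_{A\cup A'}$-measurable. For the first, \eqref{eq:vertex} gives
\begin{equation}\label{eq:cond}
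\|\Pi_T(X_AX_{A'})\|_2\le\big\|\E[X_AX_{A'}\mid\F_T]\big\|_2\le\|X_A\|_4\|X_{A'}\|_4.
\end{equation}
If $A\not\subseteq A'\cup T$, then $\E[X_A\mid\F_{A'\cup T}]=0$ by \eqref{eq:kill}, so the middle term vanishes. The case $A'\not\subseteq A\cup T$ is symmetric.

\textbf{(ii)} Assume \eqref{eq:support}, and split $A\cap A'$ into $R=(A\cap A')\setminus T$ and $S=A\cap A'\cap T$. Then $A\cup A'$ is the disjoint union of $T$ and $R$, so
\[
(\pi_A\pi_{A'})^{1/2}=(\pi_{A\cup A'}\,\pi_{A\cap A'})^{1/2}=\pi_T^{1/2}\,\pi_R\,\pi_S^{1/2}.
\]
By \eqref{eq:cond} and Lemma~\ref{lem:pair}(i), $\|\Pi_T(X_AX_{A'})\|_2$ is at most $C$ times this quantity. We gain a factor $\delta_N$ in each of three cases.
\begin{itemize}
\item If $A\cap A'=\varnothing$, then $|a(A,A')|\le L_N^{-1/2}$.
\item If $S\ne\varnothing$, then $\pi_S^{1/2}\le L_N^{-1/2}$.
\item If $A\cap A'\ne\varnothing$ and $S=\varnothing$, then $T=A\triangle A'$, and $A\ne A'$ because $T\ne\varnothing$. Lemma~\ref{lem:pair}(ii) bounds the middle term of \eqref{eq:cond} with the extra factor $\Upsilon_N^{1/4}$.
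\end{itemize}
In all cases,
\[
|a(A,A')|\,\|\Pi_T(X_AX_{A'})\|_2\le C\delta_N\,\pi_T^{1/2}\,\pi_R.
\]

\textbf{(iii)} For given $T$ and $R$, at most $3^{2(p+q)}$ pairs $(A,A')$ have union $T\cup R$. The triangle inequality thus gives $\|\Pi_TQ\|_2\le C\delta_N\pi_T^{1/2}\sum_R\pi_R$, and \eqref{eq:goal} follows from \eqref{eq:weights}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:S-main}

We use Stein's lemma in the following form.

\begin{lemmaL}[\citealp{ross2011}, Thm.~3.1 and Prop.~1.2]\label{lem:stein}
Every integrable random variable $Z$ satisfies $\dK(Z)\le\dW(Z)^{1/2}$ and
\[
\dW(Z)\le\sup_\psi\big|\E[\psi'(Z)-Z\psi(Z)]\big|,
\]
where $\psi$ ranges over the bounded differentiable functions such that $|\psi'|\le1$ and $\psi'$ is $2$-Lipschitz.
\end{lemmaL}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(i)} We begin with the variance estimator. Let $(W,W')$ be uniformly distributed over the ordered pairs of disjoint subarrays. Each of $W$ and $W'$ is uniform, so $\Vu$ is unchanged when $h$ is replaced by $h-\theta_N$. By \eqref{eq:expand},
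\[
\frac{\Vu}{\sigma_N^2}=\sum_{A,A'}\{1-\kappa(A,A')\}X_AX_{A'},\qquad
\kappa(A,A')=\frac{\P(A\subseteq W,\ A'\subseteq W')}{c_Ac_{A'}}.
\]
If $A$ and $A'$ overlap, then $\kappa(A,A')=0$. If they are disjoint, with $r,r'$ rows and $c,c'$ columns, the probability equals $(p)_r(p)_{r'}(q)_c(q)_{c'}/\{(m)_{r+r'}(n)_{c+c'}\}$. Hence,
\[
\kappa(A,A')=\prod_{k=0}^{r'-1}\Big(1+\frac r{m-r-k}\Big)\prod_{k=0}^{c'-1}\Big(1+\frac c{n-c-k}\Big).
\]
Since $m-r-k\ge m-2p+1\ge m/(2p)$, and likewise for the columns, $|1-\kappa(A,A')|\le CL_N^{-1}$ on disjoint pairs. After division by a constant, Proposition~\ref{prop:key} applies and gives $\var(\Vu/\sigma_N^2)\le C\delta_N^2$. As $\Vu$ is unbiased, this is \eqref{eq:mse}.

\textbf{(ii)} We turn to the normal approximation of $Z_N$. For a row or column $v\in V$, put
\[
\Delta_v=\sum_{A\ni v}X_A,\qquad \Delta_v^*=\sum_{A\ni v}\frac{X_A}{|A|}.
\]
Then $Z_N=\sum_v\Delta_v^*$, the variable $Z_N-\Delta_v$ is $\F_{V\setminus\{v\}}$-measurable, and $\E[\Delta_v^*\mid\F_{V\setminus\{v\}}]=0$ by \eqref{eq:kill}. For $\psi$ as in Lemma~\ref{lem:stein}, it follows that
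\[
\E[Z_N\psi(Z_N)]=\sum_v\E\big[\Delta_v^*\{\psi(Z_N)-\psi(Z_N-\Delta_v)\}\big].
\]
The term in braces differs from $\Delta_v\psi'(Z_N)$ by at most $\Delta_v^2$. Therefore,
\begin{equation}\label{eq:stein}
\dW(Z_N)\le\E\Big|1-\sum_v\Delta_v^*\Delta_v\Big|+\sum_v\E\big[|\Delta_v^*|\Delta_v^2\big].
\end{equation}

The sum $\sum_v\Delta_v^*\Delta_v$ is the quadratic form with coefficients $|A\cap A'|/|A|$. Its mean is $\sum_A\|X_A\|_2^2=1$. By Proposition~\ref{prop:key}, the first term of \eqref{eq:stein} is at most $C\delta_N$.

Since $\sum_v\|\Delta_v^*\|_2^2=\sum_A\|X_A\|_2^2/|A|\le1$, the Cauchy--Schwarz inequality bounds the square of the second term by
\[
\sum_v\E[\Delta_v^4]=\sum_v\var(\Delta_v^2)+\sum_v(\E[\Delta_v^2])^2.
\]
For any signs $\epsilon_v\in\{-1,1\}$, the form $\sum_v\epsilon_v\Delta_v^2$ has coefficients $\sum_{v\in A\cap A'}\epsilon_v$. These are bounded by $p+q$ and vanish on disjoint pairs, so Proposition~\ref{prop:key} gives $\var(\sum_v\epsilon_v\Delta_v^2)\le C\delta_N^2$. Averaging over all choices of signs removes the covariances and leaves $\sum_v\var(\Delta_v^2)\le C\delta_N^2$. Moreover, Lemma~\ref{lem:pair}(i) and \eqref{eq:weights} give $\E[\Delta_v^2]\le C\sum_{A\ni v}\pi_A\le C\pi_{\{v\}}$, so that $\sum_v(\E[\Delta_v^2])^2\le C(1/m+1/n)\le C\delta_N^2$.

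Hence, $\dW(Z_N)\le C\delta_N$, and $\dK(Z_N)\le C\delta_N^{1/2}$ by Lemma~\ref{lem:stein}.

\textbf{(iii)} To studentize, put $\varepsilon=\delta_N^{1/2}$. We may assume that $\varepsilon\le1/2$, since $\dK\le1$. By (i) and Chebyshev's inequality, $|\Vu/\sigma_N^2-1|\le\varepsilon$ outside an event of probability at most $C\delta_N^2/\varepsilon^2\le C\varepsilon$. Outside this event, for every real $x$,
\[
Z_N\le x-\varepsilon|x|\quad\Longrightarrow\quad\widehat Z_N\le x\quad\Longrightarrow\quad Z_N\le x+\varepsilon|x|.
\]
Since $|\Phi(x\pm\varepsilon|x|)-\Phi(x)|\le\varepsilon|x|\,\Phi'(x/2)\le\varepsilon$, we obtain $\dK(\widehat Z_N)\le\dK(Z_N)+C\varepsilon$. This completes the proof of \eqref{eq:normal}.

\textbf{(iv)} By the Cauchy--Schwarz inequality and \eqref{eq:expand}, $w_G\|p_G\otimes_Bp_G\|_2\le w_G\|p_G\|_2^2\le\sigma_N^2$. Thus, $\Upsilon_N\le C$, so $\Upsilon_N^{1/2}\le C\Upsilon_N^{1/4}$ and \eqref{eq:mse} implies (a). Finally, the bounds \eqref{eq:mse} and \eqref{eq:normal} depend on the law only through $\Upsilon_N$, and they tend to zero when $L_N\to\infty$ and $\Upsilon_N\to0$. This proves (b), including its uniformity.
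\end{proof}

\end{document}
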